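\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Cycles with two blocks in strong digraphs:\\
a short proof of a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge \ell\ge 1$ and $k\ge 2$. Kim, Kim, Ma and Park proved that a
strongly connected digraph with no two-block cycle $c(k,\ell)$ has chromatic
number at most $2(2k-3)(k+2\ell-1)$, and asked for a linear bound. We give a
short, self-contained proof of their theorem. The same proof gives the bound
$12k+2\ell-18$ whenever $k+\ell\ge 4$, and so answers their question.
\end{abstract}

\section{Introduction}

Digraphs are finite and have no loops or parallel arcs; two opposite arcs are
allowed. Paths and cycles are directed, $|P|$ is the number of arcs of $P$,
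and \emph{strong} means strongly connected. Adjacency, neighbours, colourings
and the chromatic number $\chi$ refer to the underlying undirected graph. A
\emph{two-block cycle} $c(k,\ell)$ is the union of two internally disjoint
paths from one vertex to another, of lengths at least $k$ and at least $\ell$.

\paragraph{Previous results.}
Addario-Berry, Havet and Thomass\'e~\cite{AHT} raised the problem of bounding
the chromatic number of strong digraphs with no $c(k,\ell)$. Cohen, Havet,
Lochet and Nisse~\cite{CHLN} proved the bound $O((k+\ell)^4)$, and the bound
$\max\{k+1,2k-4\}$ for $\ell=1$. The best general bound known to us is the
following.

\begin{theorem}[Kim, Kim, Ma and Park~\cite{KKMP}]\label{thm:old}
Let $k\ge\ell\ge1$ and $k\ge2$. Every strong digraph $D$ with no $c(k,\ell)$
satisfies $\chi(D)\le 2(2k-3)(k+2\ell-1)<12k^2$.
\end{theorem}

The authors of~\cite{KKMP} asked for an improvement to $O(k+\ell)$. Linear
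bounds were known in special cases. For Hamiltonian digraphs, the bound
$k+\ell$ is proved in~\cite{KKMP}, and Zheng, Lu, Wang and Chen~\cite{ZLWC}
recently lowered it to $k+\ell-1$ for $k+\ell\ge6$. Al Mniny and
Ghazal~\cite{AG} proved the bound $3k$ for digraphs with a Hamiltonian path.
They also proposed a simpler route to a general quadratic bound, conditional
on a conjecture about normal spanning trees. Al-Mniny~\cite{A} obtained a
quadratic bound when one forbids only those two-block cycles that have an
internally disjoint return path.

\paragraph{What is new.}
We give a short proof of the following stronger theorem.

\begin{theorem}\label{thm:new}
Let $k\ge\ell\ge1$ and $k\ge2$, and let $D$ be a strong digraph with no
$c(k,\ell)$. If $k+\ell\ge4$, then
\[
  \chi(D)\le 12k+2\ell-18 .
\]
In the remaining case $(k,\ell)=(2,1)$, we have $\chi(D)\le6$.
\end{theorem}

This implies Theorem~\ref{thm:old} for all $k$ and $\ell$. For
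$(k,\ell)=(2,1)$ both bounds equal $6$, and for $k+\ell\ge4$,
\[
  2(2k-3)(k+2\ell-1)\ \ge\ 2(2k-3)(3+\ell)\ \ge\ 6(2k-3)+2\ell
  \ =\ 12k+2\ell-18 .
\]
Linear growth is best possible, since the complete digraph on $k+\ell-1$
vertices has too few vertices to contain a $c(k,\ell)$.

The new step is Lemma~\ref{lem:local}: a vertex and all its neighbours lie in
a strong induced subdigraph of chromatic number $O(k)$. We contract this
subdigraph and repeat at the contracted vertex, alternating between two sets
of colours. This replaces the cycle-trees of~\cite{KKMP}, the analysis of
their external arcs, and the product colourings that make the bound there
quadratic. We need neither Bondy's theorem on long cycles nor the sharp bound
for Hamiltonian digraphs, both of which are used in~\cite{KKMP}.

The proof quotes no result from the literature, but it does borrow ideas.
Lemma~\ref{lem:cycle} is the easy part of the crossing-chord argument
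of~\cite{KKMP}; allowing one extra colour removes the rest of that argument.
Contraction, and the use of longest cycles of length at least $2k-2$, also
appear in~\cite{KKMP}. Lemma~\ref{lem:forest} is the maximal-forest proof of
the Gallai--Roy theorem, as used by El-Sahili and Kouider~\cite{EK} and
in~\cite{AHT}. Alternating two sets of colours is the standard way to colour
breadth-first layers.

\paragraph{Notation.}
Fix $k\ge\ell\ge1$ with $k\ge2$, and call a digraph \emph{free} if it contains
no $c(k,\ell)$. We write $C[u,v]$ for the path from $u$ to $v$ along a cycle
$C$, and $+$ for concatenation. Put
\[
  h=\begin{cases}
      k+\ell+1&\text{if } k+\ell\ge4,\\
      3&\text{if } (k,\ell)=(2,1),
    \end{cases}
  \qquad\qquad g=h+5(k-2).
\]
Theorem~\ref{thm:new} says exactly that every strong free digraph is
$2g$-colourable.

\section{Three elementary facts}

\begin{lemma}\label{lem:cycle}
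If $C$ is a cycle in a free digraph $D$, then $\chi(D[V(C)])\le h$.
\end{lemma}

\begin{proof}
If $(k,\ell)=(2,1)$, then $D[V(C)]=C$, since any further arc $xy$ would form a
$c(2,1)$ with $C[x,y]$. So three colours suffice. In the other cases, by
greedy colouring, it is enough to show that every nonempty $W\subseteq V(C)$
contains a vertex with at most $k+\ell$ neighbours in $W$.

List $W$ as $w_1,\dots,w_n$ in order along $C$. Choose adjacent vertices
$w_a,w_b$ with $b-a>k$ and, subject to this, with $b-a$ minimum. (If there are
none, then $w_1$ has at most $k$ neighbours in $W$.) By minimality,
$x=w_{b-1}$ has at most $k+1$ neighbours among $w_a,\dots,w_b$.

Suppose that $x$ has at least $\ell$ other neighbours in $W$. They are
interior vertices of $C[w_b,w_a]$; let $y$ be the last of them on this path.
Then $C[w_a,x]$ and $C[w_b,y]$ are disjoint paths of lengths at least $k$ and
$\ell$. There is an arc between their first vertices and an arc between their
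last vertices. Prepend the former to the path starting at its head, and append
the latter to the path ending at its tail. This gives a $c(k,\ell)$, a
contradiction. So $x$ has at most $k+\ell$ neighbours in $W$.
\end{proof}

Let $R\subseteq V(D)$. A \emph{forest rooted at $R$} assigns to each vertex
outside $R$ an in-neighbour, its \emph{parent}, so that repeatedly taking
parents always leads to $R$. Each vertex $v$ is then the end of a unique
\emph{forest path} starting in $R$. This path has only its first vertex in
$R$, and its length is the \emph{depth} of $v$.

\begin{lemma}\label{lem:forest}
If $D$ is strong and $\emptyset\ne R\subseteq V(D)$, then there is a forest
rooted at $R$ for which depth is a proper colouring of $D-R$.
\end{lemma}

\begin{proof}
Forests rooted at $R$ exist because $D$ is strong. Choose one that maximizes
the sum of the depths. Suppose that an arc $xy$ of $D-R$ joins two vertices of
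equal depth. Then $x$ is not a descendant of $y$, so we may make $x$ the
parent of $y$. This increases the depths of $y$ and its descendants and
changes no other depth, a contradiction.
\end{proof}

Let $D/S$ be obtained from $D$ by identifying the vertices of $S$ to a single
vertex $s$, and discarding loops and duplicate arcs.

\begin{lemma}\label{lem:contract}
If $D$ is strong and free, and $D[S]$ is strong, then $D/S$ is strong and
free.
\end{lemma}

\begin{proof}
Clearly $D/S$ is strong. A $c(k,\ell)$ in $D/S$ must contain $s$. Its two arcs
at $s$ come from two arcs of $D$, whose ends in $S$ we call $a$ and $b$
(possibly $a=b$). If $s$ is an interior vertex of one of the two paths, choose
the names so that this path enters $S$ at $a$ and leaves at $b$. Let $P$ be a
path from $a$ to $b$ in $D[S]$. If $s$ is an interior vertex, replace it by
$P$. If $s$ is the common first vertex, prepend $P$ to the path starting at
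$b$. If $s$ is the common last vertex, append $P$ to the path ending at $a$.
In each case we obtain a $c(k,\ell)$ in $D$, a contradiction.
\end{proof}

\section{The proof}

\begin{lemma}\label{lem:local}
Let $r$ be a vertex of a strong free digraph $D$. There is a set $S$,
containing $r$ and all its neighbours, such that $D[S]$ is strong and
$\chi(D[S]-r)\le g$.
\end{lemma}

\begin{proof}
Choose cycles $C_1,\dots,C_t$ greedily: $C_i$ is a longest cycle through $r$
that shares no other vertex with $C_1,\dots,C_{i-1}$, and we continue as long
as there is such a cycle of length at least $2k-2$. Possibly $t=0$. Put
$R=\{r\}\cup V(C_1)\cup\dots\cup V(C_t)$. These cycles have the following
property.
\begin{itemize}
\item[$(*)$] \emph{Let $x$ be a vertex of $C_i-r$. Let $Q$ be a path from $r$
to $x$, or from $x$ to $r$, with no interior vertex on
$C_1\cup\dots\cup C_i$. Let $P$ be the path along $C_i$ with the same first
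and last vertices as $Q$. Then $|Q|\le|P|$ and $|Q|\le k-1$.}
\end{itemize}
Indeed, replacing $P$ by $Q$ in $C_i$ gives a cycle that was available when
$C_i$ was chosen, so $|Q|\le|P|$. If $|Q|\ge k$, then $P$ and $Q$ would
therefore form a $c(k,\ell)$.

\medskip
\noindent\emph{Step 1: colouring $R\setminus\{r\}$ with $h+k-2$ colours.}
For a vertex $x$ of $C_i-r$, let $p(x)=|C_i[r,x]|$. Call $x$ \emph{early} if
$p(x)\le k-2$, and in that case give it colour $p(x)$. By
Lemma~\ref{lem:cycle}, we can properly colour the remaining vertices of each
$C_i-r$ with $h$ further colours, using the same $h$ colours for every $i$.
It remains to check adjacent vertices $x$ of $C_i-r$ and $y$ of $C_j-r$ with
$i<j$.
\begin{itemize}
\item Suppose that $yx$ is an arc. Applying $(*)$ to $C_j[r,y]+yx$ gives
$p(y)<p(x)$ and $p(y)\le k-2$. So $y$ has colour $p(y)$ and $x$ does not.

\item Suppose that $xy$ is an arc. Applying $(*)$ to $xy+C_j[y,r]$ gives
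$|C_j[y,r]|\le k-2$. As $|C_j|\ge2k-2$, we get $p(y)\ge k$. The internally
disjoint paths $C_j[r,y]$ and $C_i[r,x]+xy$ do not form a $c(k,\ell)$, so
$p(x)+1<\ell\le k$. Thus $x$ is early and $y$ is not.
\end{itemize}
Hence the colouring is proper.

\medskip
\noindent\emph{Step 2: adding the neighbours of $r$.}
Take a forest rooted at $R$ as in Lemma~\ref{lem:forest}. For each
in-neighbour $z\notin R$ of $r$, let $Q_z$ be the forest path to $z$ followed
by the arc $zr$. If $Q_z$ starts at $r$, then it is a cycle meeting $R$ only
in $r$, so $|Q_z|\le2k-3$ because the greedy process stopped. Otherwise $(*)$
gives $|Q_z|\le k-1\le2k-3$. In both cases $z$ has depth at most $2k-4$.

Let $X$ be the set of vertices outside $R$ that lie on some $Q_z$. Their
depths belong to $\{1,\dots,2k-4\}$, so $\chi(D[X])\le2k-4$. (For $k=2$ this
means that $X$ is empty.) The set $R\cup X$ contains every in-neighbour of
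$r$. It induces a strong subdigraph, since $D[R]$ is strong and each $Q_z$
starts and ends in $R$.

Since $(*)$ covers both directions, the same argument applies with all arcs
reversed and the same set $R$. It gives a set $Y$ with $\chi(D[Y])\le2k-4$
such that $R\cup Y$ contains every out-neighbour of $r$ and induces a strong
subdigraph. Put $S=R\cup X\cup Y$. Then $D[S]$ is strong, and
\[
  \chi(D[S]-r)\le(h+k-2)+2(2k-4)=g. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
We prove the following statement by induction on $|V(D)|$.
\begin{quote}
\emph{Let $r$ be a vertex of a strong free digraph $D$, and let $A$ and $B$ be
disjoint sets of $g$ colours each. Then $D-r$ has a proper colouring from
$A\cup B$ in which every neighbour of $r$ has a colour in $A$.}
\end{quote}
Giving $r$ any colour in $B$ then shows that $\chi(D)\le2g$, as required.

The statement is trivial if $r$ is the only vertex. Otherwise take $S$ from
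Lemma~\ref{lem:local}. Since $r$ has a neighbour, $D/S$ has fewer vertices
than $D$, and it is strong and free by Lemma~\ref{lem:contract}. Apply the
induction hypothesis to $D/S$ and its contracted vertex, with $A$ and $B$
interchanged. This gives a proper colouring of $D-S$ in which every vertex
with a neighbour in $S$ has a colour in $B$. Now colour $D[S]-r$ properly from
$A$. The resulting colouring of $D-r$ is proper. All neighbours of $r$ lie in
$S$, so their colours are in $A$.
\end{proof}

\end{document}
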